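\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\ep}{\hspace*{\fill}$\Box$}
\newcommand{\pr}{{\bf Proof. }}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\io}{\iota}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\ca}{{\cal A}}
\newcommand{\ci}{{\cal C}^\infty}
\newcommand{\cd}{{\cal D}}
\newcommand{\ce}{{\cal E}}
\newcommand{\cf}{{\cal F}}
\newcommand{\cg}{{\cal G}}
\newcommand{\ch}{{\cal H}}
\newcommand{\cl}{{\cal L}}
\newcommand{\cn}{{\cal N}}
\newcommand{\co}{{\cal O}}
\newcommand{\cq}{{\cal Q}}
\newcommand{\cw}{{\cal W}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Cl}{\mathsf C}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\id}{\mathrm{id}}
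\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vp}{vp}
\DeclareMathOperator{\dv}{div}
\newtheorem{thr}{\hspace*{-1.1mm}}[section]
\newcommand{\bt}{\begin{thr} {\bf Theorem. }}
\newcommand{\bp}{\begin{thr} {\bf Proposition. }}
\newcommand{\blem}{\begin{thr} {\bf Lemma. }}
\newcommand{\bd}{\begin{thr} {\bf Definition. }\rm}
\newcommand{\bexs}{\begin{thr} {\bf Examples. }\rm}
\newcommand{\brem}{\begin{thr} {\bf Remark. }\rm}
\newcommand{\et}{\end{thr}}
\begin{document}

\begin{center}
{\bf\Large On the functoriality of nonlinear generalized functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
{\sc Abstract.} We determine which smooth maps can act by pullback on an
algebra containing the distributions. If the embedding is to commute with
diffeomorphisms, they are exactly the maps with nowhere dense critical set. If it
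is to commute with all submersions, and parameters are admitted, they are exactly
the maps whose critical set is nowhere dense in the preimage of every locally
transversal submanifold. For both classes we construct a sheaf of differential
algebras closed under all smooth nonlinear operations. The diffeomorphism
invariant Colombeau algebra is shown to be functorial for all submersions, and
this is sharp for pullbacks that respect complex conjugation.
}

\section{Introduction}

By a theorem of L.~Schwartz (\cite{Schw}), an associative commutative
differential algebra containing $\cd'(\Om)$ cannot reproduce the product of
continuous functions. J.~F.~Colombeau (\cite{Col}) showed that there are
algebras $\ca(\Om)$ with the following weaker properties:
\begin{itemize}
\item[(i)] There is a linear embedding $\io:\cd'(\Om)\to\ca(\Om)$, and $\io1$ is the unit.
\item[(ii)] The partial derivatives of distributions extend to derivations of $\ca(\Om)$.
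\item[(iii)] $\io$ is multiplicative on $\ci(\Om)$.
\end{itemize}
This leaves the functor problem. For which smooth maps $\mu:\tilde\Om\to\Om$
does composition with $\mu$ extend to homomorphisms
$\hat\mu:\ca(\Om)\to\ca(\tilde\Om)$ that respect the composition of maps and the
embedding?

For diffeomorphisms, the problem was taken up by Colombeau and Meril (\cite{CM})
and by Jel\'\i nek (\cite{Jel}). It was solved by Farkas, Grosser, Kunzinger and
Steinbauer, whose main result in \cite{FGKS} is a diffeomorphism invariant fine
sheaf $\cg^d$ of algebras satisfying (i)--(iii). The theory has since been
extended to manifolds and Lie derivatives (\cite{GKSV}), to tensor fields
(\cite{GKSV2}) and to ultradistributions (\cite{DN}), and it has been rebuilt on
smoothing kernels and operators (\cite{Nig}, \cite{NV}). In these works
functoriality refers to diffeomorphisms and inclusions of open sets. The special
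Colombeau algebra and its nonstandard relatives admit pullback by all smooth
maps (\cite{GKOS}, \cite{Hal}, \cite{Shi}), but their embeddings depend on
choices. To our knowledge, the range between these extremes has not been
determined.

We determine it in terms of three classes
$\Sub\subsetneq\Fib\subsetneq\Gen$. The first consists of the submersions and
the last of the maps with nowhere dense critical set. The class $\Fib$ is
obtained by imposing the latter condition along fibres (Definition
\ref{classes}). It contains all real functions with nowhere dense critical set
and all equidimensional maps with countable fibres, such as folds, cusps and
branched coverings. It does not contain the blow-up $(x,y)\mapsto(x,xy)$.
Theorems \ref{main} and \ref{maingd} give the following answers.

\begin{center}
\begin{tabular}{|l|l|c|}\hline
algebra & $\io$ commutes with & largest class\\\hline\hline
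arbitrary & diffeomorphisms & $\Gen$\\\hline
arbitrary & submersions & $\Fib$\\\hline
$\cg^d$, with its conjugation & submersions & $\Sub$\\\hline
\end{tabular}
\end{center}

In the last two rows, classes are required to be stable under adding a
parameter. The principal result is the middle row. The algebra constructed for
it also reproduces H\"ormander's pullback for all real analytic maps in $\Fib$.
Our algebras for $\Fib$ and $\Gen$ are defined by generators and relations
rather than by asymptotic estimates, and we make no claims about solving
differential equations in them. For $\Fib$ a departure from $\cg^d$ is
unavoidable: we prove that no algebra containing $\cg^d$ will do.

The paper is arranged as follows. Section \ref{nota} fixes notation, and section
\ref{scheme} states the results and the plan of the construction. Section
\ref{maps} treats the class $\Fib$. Section \ref{crit} contains the analytic
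core, a vanishing theorem for distributions supported by critical sets. The
algebras are built in section \ref{constr}, and their ranges are shown to be
maximal in section \ref{obstr}. Section \ref{gd} deals with $\cg^d$.

\section{Notation and Terminology}\label{nota}

$\Om,\tilde\Om,U$ denote non-empty open subsets of Euclidean spaces of arbitrary
dimensions $\ge0$. Maps between them and vector fields are smooth. Algebras are
associative, commutative and unital. The {\em critical set} $C_\mu$ of $\mu$ is
the closed set where $D\mu$ is not surjective. A {\em plaque} of a submersion is
a non-empty relatively open subset of one of its fibres. A function is {\em
flat} at a point if its Taylor series vanishes there. Vector fields $X,Y$ are
$\mu$-related if $D\mu\cdot X=Y\circ\mu$. A subscript $x$ on a presheaf denotes
its stalk.

We use the following facts from \cite{Hoe} (Theorems 2.3.3, 2.3.5, 6.1.2, 8.2.4).
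A distribution is annihilated by every function that is flat on its support. A
distribution in $(y,z)$ supported in $\{y=0\}$ is locally a finite sum
$\sum\pa^\alpha\delta(y)\otimes v_\alpha(z)$. For a submersion $\mu$ the pullback
$\mu^*u$ of every distribution is defined; $\mu^*$ is the transpose of the
integration $\mu_*$ of test functions along the fibres. More generally, $\mu^*u$
is defined under {\em H\"ormander's condition}
\begin{equation}\label{hoe}
{}^tD\mu(x)\eta\ne0\quad\mbox{whenever }(\mu x,\eta)\in\WF(u).
\end{equation}
It then obeys the chain rule, and $\WF_x(\mu^*u)\subseteq\im{}^tD\mu(x)$.

\section{Main results and scheme of construction}\label{scheme}

By a {\em class} we mean a set $\Cl$ of smooth maps that contains all
diffeomorphisms and inclusions of open sets, and that is closed under
composition and under shrinking the target to an open set containing the image.
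It is {\em stable} if it contains all submersions and if $\mu\in\Cl$ implies
$\mu\times\id_\R\in\Cl$.

\bd
A {\em $\Cl$-invariant algebra} $\ca$ consists of algebras $\ca(\Om)$, injective
linear maps $\io:\cd'(\Om)\to\ca(\Om)$ that restrict to algebra homomorphisms on
$\ci(\Om)$, and algebra homomorphisms $\hat\mu:\ca(\Om)\to\ca(\tilde\Om)$ for
$\mu:\tilde\Om\to\Om$ in $\Cl$. We require $\widehat{\id}=\id$,
$\widehat{\mu\circ\nu}=\hat\nu\circ\hat\mu$, and
\begin{equation}\label{nat}
\hat\mu\,\io u=\io\,\mu^*u
\end{equation}
whenever $u$ is smooth or $\mu$ is a diffeomorphism onto an open subset. If
(\ref{nat}) also holds for all submersions $\mu$ and all $u$, we call $\ca$ {\em
strongly $\Cl$-invariant}.
\et

Thus \cite{FGKS} shows that $\cg^d$ is $\Cl$-invariant for the smallest class $\Cl$.

\bd\label{classes}
$\Sub$ is the set of submersions, and $\Gen$ is the set of maps $\mu$ for which
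$C_\mu$ is nowhere dense. A map $\mu$ is a {\em fibrewise generic submersion},
written $\mu\in\Fib$, if $C_\mu$ contains no plaque of a submersion of the form
$g\circ\mu|_U$. Here $U$ is any open subset of the domain, and $g$ is any map from
a neighborhood of $\mu(U)$ to some $\R^k$, $k\ge0$.

A point $x\in C_\mu$ is a {\em flat critical point} if there is a submanifold
through $x$, with tangent space $\ker D\mu(x)$ at $x$, such that the restriction
of $\mu-\mu(x)$ to it is flat at $x$.
\et

The case $k=0$ shows that $\Fib\subseteq\Gen$.

\bt\label{main}
$\Fib$ and $\Gen$ are stable classes.
\begin{itemize}
\item[\rm(a)] For a stable class $\Cl$, a strongly $\Cl$-invariant algebra exists
if and only if $\Cl\subseteq\Fib$.
\item[\rm(b)] For any class $\Cl$, a $\Cl$-invariant algebra exists if and only
if $\Cl\subseteq\Gen$.
\end{itemize}
In both cases there is such an algebra $\cg$ with the following properties.
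\begin{itemize}
\item[\rm(G1)] $\cg$ is a fine sheaf.
\item[\rm(G2)] The Lie algebra of vector fields acts by derivations $L_X$, with
$L_X\io=\io X$. If $\mu\in\Cl$ and $X,Y$ are $\mu$-related, then
$L_X\hat\mu=\hat\mu L_Y$.
\item[\rm(G3)] Real elements can be substituted into every $F\in\ci(\R^k)$,
without growth conditions. Substitution extends that of smooth functions,
commutes with each $\hat\mu$, and obeys the chain rule for each $L_X$.
\item[\rm(G4)] The subsheaf of algebras generated by $\io(\cd')$ has a
homomorphism to $\cg^d$ that commutes with the embeddings.
\end{itemize}
In case {\rm(a)} we have in addition:
\begin{itemize}
\item[\rm(G5)] {\rm(\ref{nat})} holds under H\"ormander's condition
{\rm(\ref{hoe})} for every $\mu\in\Cl$ without flat critical points, in
particular for every real analytic $\mu\in\Cl$.
\end{itemize}
\et

By (G1), these algebras extend to manifolds by gluing. For the second theorem,
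call an involution $R\mapsto\bar R$ {\em positive} if $\sum R_i\bar R_i=0$
implies that all $R_i$ vanish.

\bt\label{maingd}
{\rm(a)} The action of diffeomorphisms on $\cg^d$ extends to submersions so that
$\cg^d$ is strongly $\Sub$-invariant and satisfies {\rm(G2)}. Complex conjugation
is a positive involution of $\cg^d$ and commutes with this action.

{\rm(b)} Let $\Cl$ be stable, and let $\ca$ be a strongly $\Cl$-invariant algebra
such that each $\ca(\Om)$ contains $\cg^d(\Om)$ as a subalgebra, with the same
$\io$. Then $\Cl\ne\Fib$. If conjugation extends to a positive involution of
$\ca$ commuting with all $\hat\mu$, then $\Cl=\Sub$.
\et

The algebra $\cg$ is obtained by the following definitions and theorems.
\begin{itemize}
\item[\bf(D1)] A space $\cl(\Om)$ of formal pullbacks of distributions.
\item[\bf(T1)] Maps and vector fields act on $\cl$.
\item[\bf(T2)] $\cd'(\Om)\to\cl(\Om)$ is injective.
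\item[\bf(D2)] A basic space $\ce(\Om)$ over $\cl(\Om)$, an ideal $\cn(\Om)$, and
the sheaf $\cg$ associated with $\ce/\cn$.
\item[\bf(T3)] $\cg$ contains $\cd'$ and has the stated properties.
\end{itemize}
The difficulty lies in {\bf(T2)}. A chain of relations may pass through formal
pullbacks without classical meaning and return to a different distribution.
Section \ref{obstr} shows that this does happen outside $\Fib$.

\section{Fibrewise generic submersions}\label{maps}

\bp\label{stable}
$\Fib$ and $\Gen$ are stable classes.
\et
\pr
Only composition and products need an argument. Let $\mu,\nu\in\Fib$ and let
$g\nu\mu$ be a submersion near $x$. Then $g\nu$ is a submersion near $\mu x$. Let
$S$ and $T$ be the fibres of these two maps through $x$ and $\mu x$. Arbitrarily
near $x$ there is $x'\in S\setminus C_\mu$. The map $\mu$ sends neighborhoods of
$x'$ in $S$ onto neighborhoods of $\mu x'$ in $T$, and the latter are not
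contained in $C_\nu$. Hence $\nu\mu\in\Fib$. The case $k=0$ of this argument
applies to $\Gen$, which is obviously closed under products with $\id_\R$.

Let $\mu\in\Fib$, and suppose that $C_\mu\times\R$ contains a plaque $S$ of a
submersion $G(x,\tau)=g(\mu x,\tau)$ with values in $\R^k$. If $D_xG$ has rank $k$
at some $(x,\tau)\in S$, then $C_\mu$ contains a plaque of $G(\cdot,\tau)$, which
is impossible. So $D_xG$ has rank $k-1$ along $S$. Then $\ker DG=\ker D_xG\times0$
there, and $\tau$ is locally constant on $S$. Near a point of $S$, choose $k-1$
components of $G(\cdot,\tau)$ forming a submersion. Locally $S$ lies in one of its
fibres and has the same dimension. This again yields a plaque in $C_\mu$.
\ep

\blem\label{normal}
Let $\mu\notin\Fib$ have source dimension $m$ and target dimension $n$. Then on
some open set $U$, and in a suitable chart of the target, $\mu=(a,b,c)$, where
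$a:U\to\R^k$ is a submersion having a zero and $b$ is a scalar product
$a\cdot\gamma$ with $\gamma\in\ci(U,\R^k)$. Moreover, some fibre of $\mu$ contains
a submanifold of dimension $>m-n$. If $\mu\notin\Gen$, we can take $k=0$, so that
$b=0$.
\et
\pr
Let $S\subseteq C_\mu$ be a plaque of a submersion $a=g\mu$; we may assume $a=0$
on $S$. Near a point of $\mu(S)$ the components of $g$ can be taken as the first
$k$ coordinates, so $\mu=(a,\mu')$. Since $TS=\ker Da$, the map
$\mu'|_S:S\to\R^{n-k}$ is nowhere a submersion. Near a point of maximal rank it
has constant rank $<n-k$. There its fibres have dimension $>m-n$, and after a
change of the last $n-k$ coordinates the first component $b$ of $\mu'$ vanishes on
$S$. Taylor's formula gives $b=a\cdot\gamma$ on a small open set meeting $S$.
\ep

\bexs
By \ref{normal}, a map belongs to $\Fib$ if none of its fibres contains a
submanifold of dimension $>m-n$. This covers all real functions in $\Gen$, for
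instance $e^{-1/x^2}$, and all maps with $m=n$ and countable fibres. The maps
$(x,y)\mapsto(x,xy)$ and $(r,\theta)\mapsto(r\cos\theta,r\sin\theta)$ of $\R^2$
lie in $\Gen\setminus\Fib$: take for $g$ the first coordinate and for $U$ a small
neighborhood of $0$.
\et

\blem\label{flat}
A real analytic map in $\Fib$ has no flat critical points. If $\nu$ has no flat
critical points and $\mu$ is a submersion, then $\nu\mu$ has none.
\et
\pr
Let $0$ be a flat critical point of an analytic map $f$, with $f(0)=0$. Write
$f=(a,b)$, where $a$ is a submersion of the same rank as $Df(0)$, and complete $a$
to analytic coordinates $(a,t)$. The submanifold in \ref{classes} is a graph
$a=\sigma(t)$, and both $\sigma(t)$ and $b(\sigma(t),t)$ are flat at $0$. So
$b(0,t)$ is flat at $0$ and hence vanishes for small $t$. Thus $C_f$ contains a
plaque of $a$.

Next, let $\Sigma$ be a submanifold exhibiting $x$ as a flat critical point of
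$\nu\mu$. Choose a submanifold $\Sigma'\subseteq\Sigma$ through $x$ such that
$T_x\Sigma=T_x\Sigma'\oplus\ker D\mu(x)$. Near $x$, the map $\mu$ embeds $\Sigma'$
as a submanifold exhibiting $\mu x$ as a flat critical point of $\nu$.
\ep

\section{Distributions supported by critical sets}\label{crit}

\bt\label{key}
Let $f_1,\dots,f_p\in\Fib$ be defined on $U$, and let
$w=w_1+\dots+w_p\in\cd'(U)$. Assume that for each $l$ one of the following holds:
\begin{itemize}
\item[\rm1)] $w_l=\phi\,a^*u$, where $\phi$ is smooth, $u$ is a distribution, and
$a$ is a submersion of the form $g\circ f_l$;
\item[\rm2)] $f_l$ has no flat critical points, and
$\WF_x(w_l)\subseteq\im{}^tDf_l(x)$ for all $x$.
\end{itemize}
If $\supp w\subseteq C_{f_l}$ for every $l$, then $w=0$.
\et

The wave front inclusion in 2) also holds in case 1). Only the sum $w$ has small
support, and this support may be a Cantor-like set of positive measure. We will
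discard some of the summands microlocally. The others lead to a finite system of
ordinary differential equations, which spreads the support along a plaque.

\pr
{\em Step 1: Normalization.} Suppose there is a counterexample. Choose one,
together with a closed submanifold $S\supseteq\supp w$ of $U$, for which
$d=\dim S$ is as small as possible. The hypotheses survive changes of
coordinates, multiplication by smooth functions, and shrinking $U$. So we may
assume that $x=(y,z)\in\R^k\times\R^d$ and $S=\{y=0\}$, and that $w$ is killed by
all monomials in $y$ of high degree. Multiplying by a monomial of the highest
degree that does not kill $w$, we achieve $y_jw=0$ for all $j$. Put
$Z:=\supp w\ne\emptyset$. Then:
\begin{equation}\label{F}
\mbox{if $V$ is open and a smooth $\psi(z)$ vanishes on $Z\cap V$, it is flat there.}
\end{equation}
Indeed, if a first derivative of $\psi$ were non-zero at a point of $Z\cap V$, then
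near that point $Z$ would lie in a hypersurface of $S$, contrary to the choice of
$d$. The claim follows by induction.

Choose $x_0\in Z$ at which the sum of the ranks of all $Df_l$ and all
$Df_l|_{TS}$ attains its maximum over $Z$. From now on we shrink $U$ to boxes
around $x_0$. By semicontinuity, we may assume these ranks to be constant on $Z$.
For each $l$, the inclusion $\ker Df_l(x)\subseteq T_xS$ then holds for all
$x\in Z$ or for none. Number the maps so that it holds exactly for $l\le p'$.

{\em Step 2: The two kinds of summands.} For $l>p'$, the space
$\im{}^tDf_l(x_0)$ meets $\R^k\times0$ in a proper subspace. So if $p'<p$, there is
$\xi_0\in\R^k$ with $(\xi_0,0)$ in none of these spaces. After shrinking $U$,
\begin{equation}\label{micro}
(\xi_0,0)\notin\WF_x(w_l)\qquad(x\in U,\ l>p').
\end{equation}

Now let $l\le p'$. After shrinking $U$, there is a submersion $a_l=g_l\circ f_l$
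whose rank is that of $Df_l(x_0)$. In case 1) we obtain it by adjoining
components of $f_l$ to $a$, so that $w_l=\phi\,a_l^*u$ with a new $u$, which we
may take to be of finite order. Complete $a_l$ to coordinates $(a_l,t)$ and put
$X_{l,i}:=\pa/\pa t_i$. On $Z$ we have $\ker Da_l=\ker Df_l$. Hence at the points
of $Z$ each $X_{l,i}$ is tangent to $S$, and $X_{l,i}f_l=0$. By (\ref{F}),
$X_{l,i}$ preserves the property of vanishing on $Z$. Therefore all derivatives of
$f_l$ of positive order in $t$ vanish on $Z$, and $x_0$ is a flat critical point of
$f_l$. So case 1) holds for every $l\le p'$.

We also note that each $X=X_{l,i}$ can be written as
\begin{equation}\label{split}
X=X'+\sum_j\psi_j(z)\,\pa_{y_j},
\end{equation}
where $\psi_j(z):=(Xy_j)(0,z)$ vanishes on $Z$ and $X'$ is a combination of the
fields $\pa_{z_j}$ and $y_h\pa_{y_j}$ with smooth coefficients.

{\em Step 3: A field of coefficients.} By Zorn's lemma, choose a family $\fu$ of
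open subsets of $U$, all meeting $Z$ and closed under finite intersections, which
is maximal with these properties. If $V\notin\fu$ is open, then
$V\cap V'\cap Z=\emptyset$ for some $V'\in\fu$. In particular, membership of $V$ in
$\fu$ depends only on $V\cap Z$. In the rest of the proof, a {\em germ} is a
function or distribution on a member of $\fu$, two being identified if they
agree on a member of $\fu$.

Let $\co$ be the ring of germs of smooth functions of $z$ alone. Let $\fm$ be the
ideal of those vanishing on $Z\cap V$ for some $V\in\fu$. If $\psi\notin\fm$, then
$\{\psi\ne0\}\in\fu$, so $\psi$ is invertible. Thus $\K:=\co/\fm$ is a field. By
(\ref{F}), $\fm$ is closed under differentiation.

Consider the following spaces of distribution germs $u$.
\begin{itemize}
\item[$\cw$:] $\supp u\subseteq Z$ and $y_ju=0$ for all $j$. Such a germ is of the
form $\delta(y)\otimes v(z)$.
\item[$\ch_l$:] (for $l\le p'$) $u$ is a finite sum of terms $\phi\,a_l^*v$, with
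$\phi$ a smooth germ and $v\in\cd'(a_l(U))$ of finite order.
\item[$\cq_1$:] $(\xi_0,0)\notin\WF_x(u)$ for all $x$. If $p'=p$, put $\cq_1:=0$.
\item[$\cq_2$:] For each compact subset $K$ of the domain there are $C,N$ with
$$|\langle u,\vphi\rangle|\le C\sum_{|\alpha|+|\beta|\le N}
\sup|y|^{|\alpha|+1}|\pa_y^\alpha\pa_z^\beta\vphi|\qquad(\supp\vphi\subseteq K).$$
\item[$\cq_3$:] $u$ is a finite sum of terms $\psi v$, with $\psi\in\fm$ and $v$ any
distribution germ.
\end{itemize}
Put $\cq:=\cq_1+\cq_2+\cq_3$. By (\ref{F}) we have $\fm\cw=0$, so $\cw$ is a vector
space over $\K$. By the Leibniz rule,
\begin{equation}\label{small}
y^\alpha v\in\cq_2\quad\mbox{if $v$ has order $\le N$ and $|\alpha|>N$.}
\end{equation}

The spaces $\cw$, $\ch_l$ and $\cq$ are $\co$-modules, and each is invariant under
every one of the fields $X$ of Step 2. For $\ch_l$ and $\cq_1$ this is clear, and
for $\cq_3$ it follows from $\pa_{z_j}\fm\subseteq\fm$. The defining estimate of
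$\cq_2$ is preserved, with a larger $N$, by smooth factors and by $\pa_{z_j}$ and
$y_h\pa_{y_j}$. Hence $X\cq_2\subseteq\cq_2+\cq_3$ by (\ref{split}). Finally, for
$u\in\cw$, (\ref{split}) gives $y_jXu=-(Xy_j)u=0$.

{\em Step 4: $\cw\cap\cq=0$.} Suppose that $\delta\otimes v=u_1+u_2+u_3$ on some
$V\in\fu$, where $\delta\otimes v$ and the $u_j$ satisfy the conditions for $\cw$
and $\cq_j$ on $V$. Let $x_1\in Z\cap V$, and let $\chi\in\cd(V)$ equal $1$ near
$x_1$. If $p'<p$, choose $\chi$ and $0<c<|\xi_0|$ such that $\widehat{\chi u_1}$
decreases rapidly on the cone over $\{|\xi-\xi_0|\le c,\ |\zeta|\le c\}$, and put
$$\kappa(y):=\int e^{-iy\cdot\xi}\omega(\xi)\,d\xi,$$
where $\omega\in\cd(\{|\xi-\xi_0|<c\})$ has integral $1$. If $p'=p$, let $\kappa$ be
any Schwartz function on $\R^k$ with $\kappa(0)=1$.

Let $\vphi(z)$ be a test function supported where $\chi(0,z)=1$. For $0<\eta\le1$,
choose $\theta_\eta(z)$ equal to $1$ near $Z\cap\supp\vphi$, supported within
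distance $\eta$ of that set, and with $\pa^\beta\theta_\eta=O(\eta^{-|\beta|})$. For
$\lambda\ge1$ put
$$\Psi:=\chi(y,z)\,\kappa(\lambda y)\,\theta_\eta(z)\vphi(z).$$
Then $\langle\delta\otimes v,\Psi\rangle=\langle v,\vphi\rangle$. We claim that for
some $N$ and every $M$
\begin{equation}\label{est}
\langle u_1,\Psi\rangle,\ \langle u_2,\Psi\rangle=O(\lambda^{-1}\eta^{-N}),\qquad
\langle u_3,\Psi\rangle=O(\lambda^N\eta^M).
\end{equation}
For $u_1$ we may assume $p'<p$, and then
$$\langle u_1,\Psi\rangle=(2\pi)^{-d}\iint\widehat{\chi u_1}(\lambda\xi,\zeta)\,
\omega(\xi)\,\widehat{\theta_\eta\vphi}(-\zeta)\,d\xi\,d\zeta .$$
On the support of $\omega$, the first factor is $O(\lambda^{-1}(1+|\zeta|)^{N'})$
for some $N'$. This follows from rapid decrease if $|\zeta|\le c\lambda$, and from
polynomial growth otherwise. The first estimate results. The second holds because
$|y|^{|\alpha|+1}\pa_y^\alpha(\kappa(\lambda y))=O(\lambda^{-1})$. The third holds
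because, by (\ref{F}), every derivative of $\psi\theta_\eta\vphi$ is $O(\eta^M)$ when
$\psi$ vanishes on $Z\cap V$.

Take $\lambda=\eta^{-N-1}$ and $M>N(N+1)$ in (\ref{est}), and let $\eta\to0$. We get
$\langle v,\vphi\rangle=0$. As $x_1$ was arbitrary, $\delta\otimes v=0$ on $V$.

{\em Step 5: A finite system.} Put $\cf_j:=\cq+\ch_1+\dots+\ch_j$ for
$0\le j\le p'$. The germ of $w$ is non-zero, since every member of $\fu$ meets
$Z$. It lies in $\cw\cap\cf_{p'}$ by Step 2. Let $j$ be least with
$\cw\cap\cf_j\ne0$. By Step 4, $j\ge1$. The map
\begin{equation}\label{inj}
\cw\cap\cf_j\to\cf_j/\cf_{j-1}
\end{equation}
is injective and $\K$-linear, and it commutes with the fields $X_i:=X_{j,i}$.

Fix $v$ of order $\le N$. The germs $\phi\,a_j^*v$, with $\phi$ smooth, form an
$\co$-module invariant under the $X_i$, because $X_i\,a_j^*v=0$. By Taylor expansion
of $\phi$ in $y$ and (\ref{small}), its image in $\cf_j/\cf_{j-1}$ is spanned over $\K$
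by the $y^\alpha a_j^*v$ with $|\alpha|\le N$. Hence every element of
$\cf_j/\cf_{j-1}$ lies in a finite-dimensional subspace invariant under the $X_i$.
By (\ref{inj}), $\cw$ contains a non-zero subspace of this kind.

Let $e$ be the column formed by a basis of that subspace. On some $V\in\fu$ we have
$\emptyset\ne\supp e\subseteq Z$ and $X_ie=A_ie$ with smooth matrices $A_i$. Take a
box in the coordinates $(a_j,t)$ which lies in $V$ and meets $\supp e$. For each
$i$, solve $X_iG_i=-G_iA_i$ on this box with an invertible smooth matrix $G_i$. Then
$X_i(G_ie)=0$, so in the box $\supp e=\supp G_ie$ is a union of lines in the direction
$t_i$. As this holds for all $i$, $\supp e$ contains a plaque of $a_j$. But
$\supp e\subseteq C_{f_j}$, which contradicts $f_j\in\Fib$.
\ep

\section{Construction of the algebras}\label{constr}

We treat $\Cl=\Fib$ and $\Cl=\Gen$ together; smaller classes are covered by
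restriction. In this section scalars are real. The complex algebra is obtained by
tensoring with $\C$.

\subsection{Formal pullbacks}

Let $\nu\in\Cl$, and let $u$ be a distribution on its target. We call $(\nu,u)$ a {\em
classical pair} if $u$ is smooth, or if
\begin{itemize}
\item $\Cl=\Fib$, $\nu$ has no flat critical points, and (\ref{hoe}) holds for $\nu$
and $u$; or
\item $\Cl=\Gen$ and $\nu$ is a diffeomorphism onto an open subset.
\end{itemize}
Then $\nu^*u$ is defined, and each $(\nu,\pa_iu)$ is again classical. For
$\Cl=\Fib$, every pair with $\nu$ a submersion is classical.

\bd {\bf(D1)}
Consider the direct sum of the spaces $\ci(\Om)\otimes_\R\cd'(\Om')$ over all maps
$\mu:\Om\to\Om'$ in $\Cl$. Write $\phi[\mu,u]$ for $\phi\otimes u$ in the summand of
$\mu$. Let $\cl(\Om)$ be the quotient by the span of the elements
\begin{gather}
\phi[\mu,hu]-\phi\,(h\circ\mu)[\mu,u]\qquad(h\mbox{ smooth}),\label{R1}\\
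\phi[\mu,\nu^*u]-\phi[\nu\mu,u]\qquad((\nu,u)\mbox{ classical}).\label{R2}
\end{gather}
For $\rho:\tilde\Om\to\Om$ in $\Cl$ and a vector field $X$ on $\Om$, put
\begin{gather*}
\rho^*(\phi[\mu,u]):=(\phi\circ\rho)[\mu\rho,u],\\
X(\phi[\mu,u]):=(X\phi)[\mu,u]+\sum_j\phi\,(X\mu_j)[\mu,\pa_ju].
\end{gather*}
\et

This is modelled on a left Kan extension, and the last formula is the usual one
for inverse images of $D$-modules (\cite{HTT}, 1.3).

\bp {\bf(T1)}\label{T1}
These operations are well defined on $\cl$. They make $\cl$ a contravariant functor
on $\Cl$ with an action of the Lie algebra of vector fields, and $X\rho^*=\rho^*Y$
for $\rho$-related $X,Y$. The map $u\mapsto[\id,u]$ commutes with vector fields, and
$\rho^*[\id,u]=[\id,\rho^*u]$ if $(\rho,u)$ is classical.
\et
\pr
The operation $\rho^*$ maps relations to relations. So does $X$: for (\ref{R1}) use the
Leibniz rule, and for (\ref{R2}) use
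$\pa_j\nu^*u=\sum_i(\pa_j\nu_i)\,\nu^*\pa_iu$ together with (\ref{R1}). In
$(XY-YX)[\mu,u]$ the second derivatives of $u$ cancel, leaving $[X,Y][\mu,u]$. The
other assertions are read off from the definitions.
\ep

\bt {\bf(T2)}\label{T2}
If $w\in\cd'(\Om)$ and $[\id,w]=0$ in $\cl(\Om)$, then $w=0$.
\et
\pr
In the direct sum, $[\id,w]$ is a finite sum of elements (\ref{R1}) and (\ref{R2}).
Only finitely many maps defined on $\Om$ occur in it. Suppose that on an open set
$U$ some of these maps, among them $\id$, have been declared {\em good} and the others
{\em bad}, every good map being a submersion on $U$. Define a linear map $\pi$ into
$\cd'(U)$ by
$$\pi(\phi[\mu,u]):=\phi\,(\mu|_U)^*u\quad(\mu\mbox{ good}),\qquad
\pi(\phi[\mu,u]):=0\quad(\mu\mbox{ bad}).$$
It kills (\ref{R1}). It also kills (\ref{R2}) if $\mu$ and $\nu\mu$ are both good or
both bad. So $w|_U$ is a sum of terms
\begin{equation}\label{terms}
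-\phi\,(\nu\mu)^*u\quad(\mu\mbox{ bad},\ \nu\mu\mbox{ good}),\qquad
\phi\,\mu^*\nu^*u\quad(\mu\mbox{ good},\ \nu\mu\mbox{ bad}).
\end{equation}

Let $\Cl=\Fib$ and suppose $w\ne0$. Shrinking once for each map, we find $U$ meeting
$\supp w$ such that each of our maps is either a submersion on $U$ or critical on all
of $U\cap\supp w$. Declare the former good and the latter bad. A term of the first kind
in (\ref{terms}) satisfies 1) of Theorem \ref{key} with $f_l=\mu|_U$. For a term of the
second kind take $f_l=\nu\mu|_U$. If $u$ is smooth, then 1) holds with $a$ the map to
$\R^0$. Otherwise 2) holds, by Lemma \ref{flat}. Theorem \ref{key} gives $w|_U=0$, a
contradiction.

Let $\Cl=\Gen$. On the dense open set where all our maps are submersions, declare all
of them good. This shows that $w$ vanishes there. Next, given $x\in\Om$, declare good
those maps that are local diffeomorphisms at $x$, and let $U$ be a small neighborhood of
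$x$. If $\nu$ is a diffeomorphism onto an open subset, then $\mu$ and $\nu\mu$ are both
good or both bad. So $u$ is smooth in every term (\ref{terms}). Hence $w$ is smooth,
and therefore $w=0$.
\ep

We may now regard $\cd'(\Om)$ as a subspace of $\cl(\Om)$, and $\cd'_x$ as a subspace of
$\cl_x$.

\subsection{The basic space and the quotient}

Products are adjoined formally, an idea that goes back to K\"onig (\cite{Koe}). We use
a free $\ci$-ring in the sense of \cite{MR}.

\bd {\bf(D2)}
For $s\in\cl(\Om)$, let $\io s$ be the function $\ell\mapsto\ell(s)$ on the algebraic
dual of $\cl(\Om)$. The basic space $\ce(\Om)$ is the algebra of all functions
$F(\io s_1,\dots,\io s_k)$ with $F\in\ci(\R^k)$ and $s_j\in\cl(\Om)$. Let $\cn(\Om)$ be
the ideal generated by the elements
\begin{equation}\label{gen}
F(\io h_1,\dots,\io h_k)-\io\big(F(h_1,\dots,h_k)\big)\qquad(h_j\in\ci(\Om)).
\end{equation}
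For $R\in\ce(\Om)$ put
$$(\hat\mu R)(\ell):=R(\ell\circ\mu^*),\qquad
(L_XR)(\ell):=\frac d{dt}\Big|_{t=0}R(\ell+t\,\ell\circ X).$$
Let $\cg$ be the sheaf associated with $\Om\mapsto\ce(\Om)/\cn(\Om)$.
\et

\bt {\bf(T3)}\label{T3}
$\cg$ is a $\Cl$-invariant algebra with the properties {\rm(G1)--(G4)}, and
{\rm(\ref{nat})} holds for all classical pairs.
\et
\pr
For $R=F(\io s)$, where $s=(s_1,\dots,s_k)$, we have
$$\hat\mu R=F(\io\mu^*s),\qquad L_XR=\sum_j(\pa_jF)(\io s)\,\io Xs_j .$$
Hence $\hat\mu$ and $L_X$ map elements (\ref{gen}) to elements of the same form, so they
act on $\ce/\cn$. Substitution into a smooth function also passes to $\ce/\cn$, because
$F(p)-F(q)=\sum_j(p_j-q_j)F_j(p,q)$ with smooth $F_j$. By (\ref{gen}), $\io$ is an algebra
homomorphism on $\ci(\Om)$ and respects substitution there. Functoriality, (\ref{nat}) for
classical pairs, (G2) and (G3) now follow from the displayed formulas and \ref{T1}. All
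operations commute with restrictions and so pass to $\cg$. As a sheaf of $\ci$-modules,
$\cg$ is fine.

To prove that $\io$ is injective, let $\Phi:\cl_x\to\ci_x$ be any linear projection. We
claim that
\begin{equation}\label{reg}
F(\io s_1,\dots,\io s_k)\mapsto F(\Phi s_1,\dots,\Phi s_k)
\end{equation}
defines a homomorphism $\cg_x\to\ci_x$. Given two representations of $R\in\ce(U)$, let $E$
be the span of the finitely many $s_j$ occurring in them. The map $E\to\ci_x$ induced by
$\Phi$ lifts to a linear map $E\to\ci(U')$, for some neighborhood $U'$ of $x$. Evaluation at
$x'\in U'$ then gives a linear form on $E$, which we extend to a form $\ell$ on $\cl(U)$. For
either representation, the right side of (\ref{reg}) has the value $R(\ell)$ at $x'$. So
(\ref{reg}) is well defined, and it clearly kills (\ref{gen}). By \ref{T2}, for each non-zero
$u\in\cd'_x$ there is a projection with $\Phi u\ne0$. Hence $\io u\ne0$.

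For (G4), let $u_1,\dots,u_k\in\cd'_x$ be linearly independent modulo $\ci_x$. Let $P$ be a
polynomial over $\ci_x$ with $P(\io u_1,\dots,\io u_k)=0$. By \ref{T2}, the $\Phi u_j$ can be
prescribed as arbitrary constants. So $P(c)=0$ for all $c\in\R^k$, and $P=0$ by
interpolation. Thus every polynomial relation between embedded distributions follows locally
from the linearity of $\io$ and its being an algebra homomorphism on $\ci$. Such relations
also hold in the sheaf $\cg^d$.
\ep

Together with Lemma \ref{flat}, this proves the existence statements of Theorem \ref{main}.

By (G4), the relation $\approx$ of association in $\cg^d$ induces one on the algebra generated
by the distributions in $\cg$. In particular, $\io f\cdot\io u\approx\io(fu)$ if $f$ and $u$ are
continuous, or if $f$ is smooth and $u$ is any distribution (see \cite{Nig}).

\brem
We do not know whether flat critical points can be admitted in (G5). H\"ormander's condition
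cannot be replaced there by continuity of $u$. For $\mu(x)=x^2$ and $u=y_+^{1/2}$, the chain
rule gives $\pa^2[\mu,u]=[\mu,2u'+4yu'']=0$, whereas $\pa^2(u\circ\mu)=2\delta$.
\et

\section{Obstructions}\label{obstr}

We now prove the necessity statements of Theorem \ref{main}. Neither products nor derivations
nor the sheaf property will be used.

\bp
If there is a $\Cl$-invariant algebra, then $\Cl\subseteq\Gen$.
\et
\pr
Otherwise, by \ref{normal}, $\Cl$ contains a map $h:U\to\R^n$ whose first component vanishes.
Let $\nu$ double the first coordinate of $\R^n$, and put $u:=\log|y_1|$. Then $\nu h=h$ and
$\nu^*u-u=\log2$. Hence $0=\hat h\,\io(\nu^*u-u)=\io(\log2)$, contrary to the injectivity of $\io$.
\ep

\bp
If $\Cl$ is stable and there is a strongly $\Cl$-invariant algebra, then $\Cl\subseteq\Fib$.
\et
\pr
Otherwise, by \ref{normal}, $\Cl$ contains a map $h=(a,b):U\to\R^k\times\R$, where $a$ is a
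submersion having a zero and $b=a\cdot\gamma$. On $U\times\R^k$ consider
$$F_1(x,z):=(a(x),b(x),z),\qquad F_2(x,z):=(a(x),2b(x),z-\gamma(x)).$$
Both maps lie in $\Cl$, since they differ from $h\times\id$ by diffeomorphisms. Define
submersions
$$p(\alpha,\beta,z):=(\alpha,\beta),\qquad q(\alpha,\beta,z):=(\alpha,\beta+\alpha\cdot z),$$
and put $u:=\delta(\alpha)\otimes\log|\beta|$. Then $p^*u=q^*u$ and $qF_1=qF_2$. Consequently
$$\widehat{pF_1}\,\io u=\widehat{qF_1}\,\io u=\widehat{qF_2}\,\io u=\widehat{pF_2}\,\io u .$$
Now $pF_2=\nu pF_1$ with $\nu(\alpha,\beta)=(\alpha,2\beta)$, and
$\nu^*u-u=\log2\cdot\delta\otimes1$. So $\widehat{pF_1}\,\io(\delta\otimes1)=0$. The maps
$(\alpha,\beta)\mapsto\alpha$ and $(x,z)\mapsto a(x)$ are submersions, so this element equals
$\io(a^*\delta\otimes1)$. But $a^*\delta\ne0$.
\ep

The proof of Theorem \ref{main} is complete.

\section{The diffeomorphism invariant Colombeau algebra}\label{gd}

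We recall $\cg^d$ in the J-formalism of \cite{FGKS}. Let $\ca_q(\Om)$ be the set of test
functions on $\Om\subseteq\R^s$ with integral $1$ whose moments of orders $1,\dots,q$ vanish. Let
$\ca_{00}(\R^s)$ be the space of test functions with integral $0$. Representatives are smooth
functions $R$ on $\ca_0(\Om)\times\Om$, and $(\io u)(\vphi,x)=\langle u,\vphi\rangle$. Put
$$R_\eps(\vphi,x):=R\big(\eps^{-s}\vphi((\cdot-x)/\eps),x\big).$$
$\cg^d(\Om)$ is the quotient of the moderate by the negligible representatives. These are
characterized as follows, with $K\subseteq\Om$ compact and $B\subseteq\cd(\R^s)$ bounded.
\begin{itemize}
\item[(M)] $R$ is moderate iff for all $K,\alpha,k$ there is $N$ such that for every $B$,
$$\pa_x^\alpha{\rm d}_1^kR_\eps(\vphi,x)(\psi_1,\dots,\psi_k)=O(\eps^{-N})$$
uniformly for $x\in K$, $\vphi\in B\cap\ca_0(\R^s)$ and $\psi_i\in B\cap\ca_{00}(\R^s)$
(\cite{Jel}, Theorem 17; \cite{FGKS}, 7.12).
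\item[(N)] A moderate $R$ is negligible iff for all $K,n$ there is $q$ such that for every $B$,
$R_\eps(\vphi,x)=O(\eps^n)$ uniformly for $x\in K$ and $\vphi\in B\cap\ca_q(\R^s)$
(\cite{Gro}, 13.1).
\end{itemize}
Both properties are local. They are invariant under diffeomorphisms by \cite{FGKS}, 7.15 and 7.16.

\subsection{Invariance under submersions}

{\bf Proof of Theorem \ref{maingd} (a). }
For a submersion $\mu$ put
$$(\hat\mu R)(\vphi,x):=R(\mu_*\vphi,\mu x).$$
The map $\mu_*$ is linear and continuous and preserves integrals. So $\hat\mu R$ is a
representative, $\mu\mapsto\hat\mu$ is functorial, and $\hat\mu\io=\io\mu^*$. For diffeomorphisms
this is the action of \cite{FGKS}.

By locality and diffeomorphism invariance, it suffices to check that (M) and (N) are preserved when
$\mu(x,x')=x$. In that case $(\hat\mu R)_\eps(\vphi,x,x')=R_\eps(\mu_*\vphi,x)$. Since $\mu_*$
preserves bounded sets and the conditions defining $\ca_q$ and $\ca_{00}$, the estimates carry over.

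The Lie derivatives of $\cg^d$ (\cite{GKSV}, \cite{Nig}) are given by
$$(L_XR)(\vphi,x)=-{\rm d}_1R(\vphi,x)(\dv(\vphi X))+{\rm d}_2R(\vphi,x)(X(x)).$$
For $\mu$-related $X,Y$, transposing $X\mu^*=\mu^*Y$ gives $\mu_*\dv(\vphi X)=\dv((\mu_*\vphi)Y)$.
Hence $L_X\hat\mu=\hat\mu L_Y$. Finally, conjugating the values of representatives commutes with
$\hat\mu$, and it is a positive involution by (N).
\ep

\subsection{Maximality}

{\bf Proof of Theorem \ref{maingd} (b). }
Suppose $\Cl$ contains a function $a:U\to\R$, $0\in U\subseteq\R^m$, with $a(0)=0$ and $Da(0)=0$.
If $\Cl\ne\Sub$, such a function is obtained from a non-submersion by translations and a linear
form. If $\Cl=\Fib$, we can take the flat function $e^{-1/x^2}$.

On $\Om:=U\times U\times\R$, with coordinates $(x_1,x_2,\tau)$, put $A:=a(x_1)+a(x_2)$ and
$$G_1:=(A,x_1,\tau),\qquad G_2:=(A,x_2,\tau+a(x_1)).$$
These maps into $\R\times U\times\R$ differ from $a\times\id$ by diffeomorphisms, so they lie in
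$\Cl$. Define submersions $p(\alpha,\zeta,\beta):=(\alpha,\beta)$ and
$q(\alpha,\zeta,\beta):=(\alpha,\beta+a(\zeta))$, and put
$$v:=\beta\,\vp\frac1\alpha,\qquad u:=q^*v-p^*v=a(\zeta)\,\vp\frac1\alpha .$$
We have $qG_1=pG_2$ and $qG_2=\nu pG_1$, where $\nu(\alpha,\beta)=(\alpha,\beta+\alpha)$. Since
$\nu^*v=v+1$, it follows that
\begin{equation}\label{one}
\hat G_1\io u+\hat G_2\io u=\widehat{qG_2}\,\io v-\widehat{pG_1}\,\io v=1 .
\end{equation}

Let $\Delta:=\io(\delta(\zeta))$ on $\R\times U\times\R$. Since $\zeta\circ G_j=x_j$ is a
submersion, $\hat G_j\Delta=\io(\delta(x_j))$. The product
$E:=\hat G_1\Delta\cdot\hat G_2\Delta$ therefore lies in $\cg^d(\Om)$. It is non-zero. Indeed, if
$\vphi$ is a tensor power of a test function $\rho$ on $\R$ with integral $1$, $\rho(0)=1$ and any
given number of vanishing moments, then $E_\eps(\vphi,0)=\eps^{-2m}$.

Let $\vphi$ range over a bounded set and the base point over a compact set. Wherever
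$\Delta_\eps\ne0$, the scaled test function is supported in $\{|\zeta|\le C\eps\}$. The Hilbert
transforms of a bounded set of test functions are uniformly bounded. Hence
\begin{equation}\label{bound}
|(\io u)_\eps|\le C'\eps^{-1}\sup_{|\zeta|\le C\eps}|a(\zeta)|\qquad
\mbox{wherever }\Delta_\eps\ne0 .
\end{equation}
If $a$ is flat at $0$, then (N) gives $\Delta\cdot\io u=0$. Multiplying (\ref{one}) by $E$ yields
$E=0$, a contradiction. Thus $\Cl\ne\Fib$.

In general the right side of (\ref{bound}) is $O(\eps)$. Assume now that there is a positive
involution as in the theorem, and write $|R|^2:=R\bar R$. Choose a real $H\in\cd(\C)$ with
$H(c)=(1-9|c|^2)^{1/2}$ near $0$. Then $H(\io u)$ is moderate, and by (\ref{bound}) and (N)
$$9\,|\Delta\cdot\io u|^2+|\Delta\cdot H(\io u)|^2=|\Delta|^2\qquad\mbox{in }\cg^d .$$
Apply $\hat G_j$ and multiply by $|\hat G_{3-j}\Delta|^2$. With $R_j:=E\cdot\hat G_j\io u$ we obtain
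$9|R_j|^2+|B_j|^2=|E|^2$ for some $B_j\in\ca(\Om)$. By (\ref{one}), $R_1+R_2=E$, so
$|E|^2+|R_1-R_2|^2=2|R_1|^2+2|R_2|^2$. Together these identities give
$$5|E|^2+9|R_1-R_2|^2+2|B_1|^2+2|B_2|^2=0 .$$
Positivity forces $E=0$, again a contradiction. Thus $\Cl=\Sub$.
\ep

\end{document}
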